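\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\ep}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{On the Myrzakulov XXXIV equation and its gauge equivalent counterparts at finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Myrzakulov XXXIV equation is shown to be globally well posed for all data of finite energy, on the line and on the circle, with uniqueness among all finite-energy weak solutions. Its gauge equivalence with long wave--short wave equations becomes a topological conjugacy of global flows. Uniqueness of $H^1$ weak solutions of the Heisenberg ferromagnet equation is obtained by the same argument.
\end{abstract}

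\tableofcontents

\section{Introduction}

We study the Myrzakulov XXXIV (M-XXXIV) equation
$$ S_t+(S\wedge S_x)_x+wS_x=0, \eqno(1a) $$
$$ w_t+cw_x+\tfrac12(|S_x|^2)_x=0, \eqno(1b) $$
where $S$ is a unit vector in $\R^3$, $w$ is a real function and $c$ is a real constant. This is a model of a compressible magnet. For $c=1$ it is the vector form of equation (50) of Altynbaeva, Danlybaeva, Nugmanova and Syzdykova [1]. A principal conclusion of [1] is its gauge equivalence with the Yajima--Oikawa equation (YOE)
$$ iq_t+q_{xx}+vq=0,\qquad ip_t-p_{xx}-vp=0,\qquad v_t+cv_x+2(pq)_x=0, \eqno(2) $$
which for $c=0$ is the Ma equation.

In [1] and in the later papers [2,3] the equivalence is a formal relation between linear problems. On the long wave side, the YOE is related by a Miura map [4,5] to the Newell equation [6], and the two were combined into the Yajima--Oikawa--Newell (YON) system in [7]. The strongest result on the Cauchy problem that we know is that of Wang and Yang [8]. They give a Riemann--Hilbert representation and long-time asymptotics for the Newell equation with Schwartz data, under spectral assumptions that exclude solitons. We know of no finite-energy theory for (1), for the Newell equation or for the YON system. Even for the Heisenberg equation $S_t+(S\wedge S_x)_x=0$, Jerrard and Smets [9] record that weak solutions in $L^\infty_tH^1$ are not known to be unique or to conserve energy. Uniqueness is known in $L^\infty_tH^2$ [10,11].

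Replace $x$ by $x-ct$ and put $u=w-c$. Then (1) reads
$$ S_t+(S\wedge S_x)_x+uS_x=0, \eqno(3a) $$
$$ u_t+\tfrac12(|S_x|^2)_x=0, \eqno(3b) $$
with energy
$$ E=\int_\Omega\big(|S_x|^2+(u+c)^2\big)\,dx. \eqno(4) $$
Its immediate counterpart will be
$$ i\psi_t+\psi_{xx}+i(u\psi)_x+2|\psi|^2\psi=0,\qquad u_t+2(|\psi|^2)_x=0. \eqno(5) $$
We treat two cases together. In each, $X$ denotes the space of pairs $(S,u)$ and $Y$ the space of pairs $(\psi,u)$.
\begin{itemize}
\item[(L)] $\Omega=\R$, and $S_x$, $\psi$, $u+c$ belong to $L^2(\R)$.
\item[(P)] $\Omega=(0,\ell)$, and $S_x$, $\psi$, $u$ belong to $L^2_{loc}(\R)$. The function $u$ is $\ell$-periodic, $S(x+\ell)=\mathcal RS(x)$ for some rotation $\mathcal R$, and $\psi(x+\ell)=e^{i\gamma}\psi(x)$ for some $\gamma\in\R$. This includes periodic $S$ and periodic $\psi$.
\end{itemize}
Convergence in $X$ and $Y$ means convergence of $S_x,\psi,u+c$ in the indicated space, together with locally uniform convergence of $S$. Sobolev norms are taken over $\Omega$. Data are called \emph{smooth} if these functions are $C^\infty$ with all $H^k$ norms finite. A \emph{weak solution} of (3) is a distributional solution that lies in $X$ for almost every $t$, with $E$ bounded on compact time intervals. It is weakly continuous in $t$, so its initial value is defined.

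\medskip\noindent{\bf Theorem 1.} {\it In both cases, and for every $c$, the following statements hold.

(a) For all data in $X$, equation (3) has a global weak solution. Every weak solution with the same data coincides with it. It conserves $E$, and the solution map $\R\times X\to X$ is continuous.

(b) If the $H^k$ norms of $S_x$ and $u+c$ are finite at $t=0$ for an integer $k\ge1$, they are bounded for $t\in\R$. Smooth data give global smooth solutions.

(c) Equation (5) has global solutions for smooth data, and their flow extends uniquely to a continuous flow on $Y$. The gauge transformation is a homeomorphism $X/SO(3)\to Y/U(1)$ that conjugates the flows of (3) and (5).}

\medskip
Part (c) carries over to the Newell and YON equations with positive energy (Section 2.2), and part (b) gives global solutions of the YOE (Section 2.3). No smallness, spectral condition or further decay is assumed.

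The uniqueness comes from the matrix equation
$$ is_t=[s^2,s_x]_x,\qquad s=s^\dagger=s^3, \eqno(6) $$
whose linear problem is
$$ \Psi_x=U\Psi,\quad \Psi_t=V\Psi,\qquad U=i\lambda s,\quad V=i\lambda^2s^2+\lambda W,\quad W=[s^2,s_x]. \eqno(7) $$
Let $\cI\ni0$ be a compact time interval. Let $\cA$ be the class of $f\in L^\infty(\cI;H^1_{loc})$ with $f_t\in L^\infty(\cI;H^{-1}_{loc})$. Such functions are continuous, and mollification shows that the product and chain rules hold for them.

\medskip\noindent{\bf Theorem 2.} {\it For matrices of any size, a solution $s\in\cA$ of (6) with
$$ \sup_{t\in\cI,\ x\in\R}\int_x^{x+1}|s_x(t,y)|^2dy<\infty $$
is determined, among such solutions, by $s(0,\cdot)$.}

\medskip
Section 2 sets up the transformations. Theorem 2 is proved in Section 3 and Theorem 1 in Section 4. One identity for weak solutions is proved in the Appendix.

\section{The M-XXXIV equation and the long wave--short wave equations}

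\subsection{The Gerdjikov--Mikhailov--Valchev equation}

Let $P=\frac12(I-S\cdot\sigma)$, where $\sigma$ is the vector of Pauli matrices. Equation (3a) becomes
$$ P_t=-i[P,P_x]_x-uP_x. \eqno(8) $$
We compare it with the following equation for a unit vector $z\in\mathbb C^2$:
$$ z_t=i\xi_x,\qquad \xi=z_x-(z^\dagger z_x)z. \eqno(9) $$
Up to the sign of $t$, equation (9) and its linear problem are those of Gerdjikov, Mikhailov and Valchev [12], who credit a related system to earlier work of Sokolov. It is the reduction of (6) with
$$ s=\begin{pmatrix}0&z\\ z^\dagger&0\end{pmatrix},\qquad W=\begin{pmatrix}0&-\xi\\ \xi^\dagger&0\end{pmatrix}. $$
The link with (3) is the Hopf map
$$ P=zz^\dagger,\qquad iu=z^\dagger z_x. \eqno(10) $$

For any $z\in\cA$ satisfying (10) we have
$$ z_x=iuz+\xi,\qquad P_x=\xi z^\dagger+z\xi^\dagger,\qquad |S_x|^2=4|\xi|^2,\qquad [P,P_x]_x=z\xi_x^\dagger-\xi_xz^\dagger+iuP_x. $$
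Hence (8) is equivalent to
$$ P_t=i\xi_xz^\dagger-iz\xi_x^\dagger. \eqno(11) $$
In particular, (9) implies (3a). Conversely, apply (11) to $z$ and use $\xi_x^\dagger z=-|\xi|^2$. This gives $z_t-(z^\dagger z_t)z=i\xi_x+i|\xi|^2z$. So (3a) implies (9) provided that $z^\dagger z_t=-i|\xi|^2$.

We now construct such a $z$ for an arbitrary weak solution of (3). By (3a), $S\in\cA$. Put
$$ M=(1-\ep^2\partial_x^2)^{-1}S,\qquad N=M/|M|. $$
As $\ep\to0$, $N\to S$ uniformly. The Appendix shows that
$$ \det(N,N_t,N_x)\longrightarrow\tfrac12(|S_x|^2)_x\quad\text{in distributions}. \eqno(12) $$

Since $\cI\times\R$ is contractible, $P$ has a continuous unit eigenvector with eigenvalue $1$. Approximate it uniformly by a smooth $\tilde y$, and put $y=P\tilde y/|P\tilde y|\in\cA$. Define $y^\ep$ in the same way with $N$ in place of $S$. Let $a_1=\im y^\dagger y_x$ and $a_0=\im y^\dagger y_t$, and define $a_j^\ep$ likewise. The map $y^\ep$ is locally Lipschitz, so
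$$ (a^\ep_1)_t-(a^\ep_0)_x=2\im (y^\ep_t)^\dagger y^\ep_x=-\tfrac12\det(N,N_t,N_x). $$
The last equality is checked at a point where $y^\ep=(1,0)^T$. We have $M\to S$ in $L^2_tH^1_{loc}$ and $M_t\to S_t$ in $L^2_tH^{-1}_{loc}$. Therefore $a_j^\ep\to a_j$ in distributions, and (12) gives
$$ (a_1)_t-(a_0)_x=-\tfrac14(|S_x|^2)_x. \eqno(13) $$
By (13) and (3b), the equations
$$ \vartheta_x=u-a_1,\qquad \vartheta_t=-\tfrac14|S_x|^2-a_0 $$
are compatible. Their solution lies in $\cA$. The vector $z=e^{i\vartheta}y$ satisfies (10) and $z^\dagger z_t=-i|\xi|^2$.

Thus every weak solution of the M-XXXIV equation is the image under (10) of a solution $z\in\cA$ of (9). Moreover $z$ solves $z_x=([P_x,P]+iu)z$, so the data $(S,u)$ fix $z(0,\cdot)$ up to a constant phase.

\subsection{The Newell equation}

We use a moving frame in the manner of Hasimoto and of Zakharov and Takhtajan [13,14]. For the gauge theory of the spectral problem of (9), see [15]. Given $(S,u)\in X$, solve
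$$ g_x=([P_x,P]+iu)g,\qquad g=(z,n)\in U(2), \eqno(14) $$
with $z(0)$ in the range of $P(0)$. Then (10) holds for all $x$, and
$$ g_x=gA,\qquad A=\begin{pmatrix}iu&-\bar\psi\\ \psi&iu\end{pmatrix},\qquad \xi=\psi n,\qquad |S_x|=2|\psi|. \eqno(15) $$
This defines $\psi$ up to a constant phase, and rotations of $S$ do not change it. Conversely, $(\psi,u)$ determines $g$ up to a constant left factor, and so determines $S$ up to a rotation.

In case (P), uniqueness for (14), or for (15), gives $g(x+\ell)=hg(x)h'$ with constant unitary $h,h'$ and $h'$ diagonal. So the two periodicity conditions correspond to each other.

Solutions of linear ordinary differential equations depend continuously, in the locally uniform topology, on their coefficients in $L^1_{loc}$. With $\psi=n^\dagger P_xz$, $P_x=\psi nz^\dagger+\bar\psi zn^\dagger$ and dominated convergence, this shows that the correspondence is a homeomorphism $X/SO(3)\to Y/U(1)$. Differentiating these formulas shows that the $H^k$ norms of $(S_x,u+c)$ and of $(\psi,u+c)$ control each other.

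Now let $(S,u)$ be a solution of (3), with lift $z$. By (3b) we can define $\theta$, and then $n$ and $\psi$, by
$$ \theta_x=u,\quad \theta_t=-2|\xi|^2,\qquad n=e^{2i\theta}(-\bar z_2,\bar z_1)^T,\qquad \psi=n^\dagger z_x. \eqno(16) $$
Then $\det g=e^{2i\theta}$. An anti-Hermitian $2\times2$ matrix is fixed by its first column and its trace. Hence (15) holds, and for smooth solutions
$$ g_t=gB,\qquad B=\begin{pmatrix}-i|\psi|^2& i\bar\psi_x+u\bar\psi\\ i\psi_x-u\psi&-3i|\psi|^2\end{pmatrix}. \eqno(17) $$
Here $[A,B]_{11}=-[A,B]_{22}=-i(|\psi|^2)_x$ and $[A,B]_{21}=2i|\psi|^2\psi$. So the compatibility condition $A_t=B_x+[A,B]$ is exactly (5). Conversely, a smooth solution of (5) gives a matrix $g$ whose first column solves (9), and hence gives a solution of (3). Up to signs, (5) is a system recalled in [7], where phase changes of the following kind also appear.

Put $q=e^{i\theta/2}\psi$. Substitution in (5) gives the Newell equation
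$$ iq_t+q_{xx}+\big(\tfrac i2u_x+\tfrac14u^2+|q|^2\big)q=0,\qquad u_t+2(|q|^2)_x=0. \eqno(18) $$
For $\alpha<0$, put $u+c=2\alpha L$, $q=\sqrt{-2\alpha}\,e^{ic^2t/4}Q$ and $\beta=c\alpha$. Then (18) becomes the YON system of [7]:
$$ iQ_t+Q_{xx}+(i\alpha L_x+\alpha^2L^2-\beta L-2\alpha|Q|^2)Q=0,\qquad L_t=2(|Q|^2)_x. $$
Every $\alpha<0$ and every real $\beta$ occur in this way.

\subsection{The Yajima--Oikawa and Ma equations}

In our variables the Miura map of [4,5] is
$$ v=\tfrac i2u_x+\tfrac14u^2+|q|^2,\qquad p=D\bar q,\qquad D=i\partial_x+\tfrac12u. \eqno(19) $$
For smooth solutions of (18) one has
$$ (\partial_x^2+v)D-D(\partial_x^2+\bar v)=-i(|q|^2)_x=\tfrac i2u_t, $$
which gives $ip_t=p_{xx}+vp$. The identity $(|q|^2)_t=i(\bar qq_x-q\bar q_x)_x-u_x|q|^2$ gives $v_t=-2(pq)_x$. So $(q,p,v)$ solves the Ma equation. To obtain (2), evaluate the fields at $(t,x-ct)$, multiply $q$ and $p$ by $e^{\pm i(cx-c^2t)/2}$ respectively, and subtract $c^2/4$ from $v$.

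In case (L), the relation $u_x=2\im v$ recovers $u$. Then $q$ recovers $S$ up to a rotation, so the map is injective modulo the symmetries. If $v$ is real on a time interval, then $u=-c$ there, and (18) forces $q=0$. Thus every nontrivial solution is sent to the \emph{complex} YOE, and (18) is the real equation to which M-XXXIV is equivalent.

\section{The spin systems with $s^3=s$: uniqueness}

We now prove Theorem 2. Two fundamental solutions of (7) will be compared by a Phragm\'en--Lindel\"of argument. This idea is borrowed from inverse spectral theory, in particular from Bennewitz's proof of the Borg--Marchenko theorem [16]. The construction of eigenfunctions is in the spirit of Beals and Coifman [17].

The spectral projections of $s$ are $\Pi_{\pm1}=\frac12(s^2\pm s)$ and $\Pi_0=I-s^2$. Constants $C$ may depend on $\cI$, on the size of $s$ and on the bound in Theorem 2. They do not depend on $\lambda$ unless this is indicated.

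\subsection{The linear problem for weak solutions}

Since $s^2$ is a projection and $s=s^3$, we have $s(s^2)_xs=0$. Hence $[s,W]=(s^2)_x-s(s^2)_xs=(s^2)_x$. Together with (6), this gives
$$ U_t-V_x+[U,V]=0 \eqno(20) $$
in distributions. Mollify $U$ and $V$ in $x$. Then
$$ F^\delta:=U^\delta_t-V^\delta_x+[U^\delta,V^\delta]=[U^\delta,V^\delta]-[U,V]^\delta\to0\quad\text{in }L^1_{loc}. $$
As $V$ is a polynomial in $\lambda$, there is a point $x_*$ such that, along a subsequence, $V^\delta(\cdot,x_*)\to V(\cdot,x_*)$ in $L^1(\cI)$ for all $\lambda$.

Define $\Psi$ by solving the $t$-equation of (7) along $x=x_*$, starting from $I$, and then solving the $x$-equation. Define $\Psi^\delta$ likewise. Then $\Psi^\delta\to\Psi$ locally uniformly. The defect $\Delta=\Psi^\delta_t-V^\delta\Psi^\delta$ vanishes at $x_*$ and satisfies $\Delta_x=U^\delta\Delta+F^\delta\Psi^\delta$. Hence $\Delta\to0$ in $L^1_{loc}$, and $\Psi$ solves both equations (7).

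Normalize $\Psi$ on the right so that $\Psi(0,0)=I$. By construction, for fixed $(t,x)$ the matrices $\Psi^{\pm1}$ are entire functions of $\lambda$ of order at most $2$, and they equal $I$ at $\lambda=0$.

Every unit interval contains a point $x$ where $\int_\cI|V(t,x)|dt\le C(\lambda)$ and where the $t$-equation holds. Since $U$ is bounded, Gronwall's inequality gives
$$ \big|\big(\Psi(t,x)\Psi(0,x)^{-1}\big)^{\pm1}\big|\le C(\lambda)\quad\text{for all }(t,x)\in\cI\times\R. \eqno(21) $$

\subsection{The eigenfunctions for large $\lambda$}

Let $\lambda$ lie on one of the eight rays $\arg\lambda=\pi/8+k\pi/4$. Put $\kappa=\frac12|\im\lambda|$, so that $|\lambda|\le C\kappa$, and suppose that $\kappa$ is large. Define
$$ d(t,x)=\int e^{-\kappa|x-y|}|s_x(t,y)|\,dy. $$
The Cauchy--Schwarz and Minkowski inequalities give
$$ d\le C\kappa^{-1/2},\qquad \|d(t,\cdot)\|_{L^2(x,x+1)}\le C\kappa^{-1}. \eqno(22) $$
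For $j=-1,0,1$ let
$$ \mathcal E_j=\{\zeta:\ e^{-i\lambda jx}\Psi(t,x)\zeta=O(e^{\kappa|x|})\text{ as }|x|\to\infty\}. $$
By (21), this space of constant vectors does not depend on $t$.

We claim that, at every point $(t,x_0)$, the map $\zeta\mapsto\Pi_j\Psi\zeta$ is a bijection of $\mathcal E_j$ onto the range of $\Pi_j$, and that
$$ |(I-\Pi_j)\Psi\zeta|\le Cd\,|\Pi_j\Psi\zeta|\qquad(\zeta\in\mathcal E_j). \eqno(23) $$

Fix $t$. The matrix $\Gamma=\sum_k(\Pi_k)_x\Pi_k$ is anti-Hermitian and satisfies $[\Gamma,\Pi_k]=(\Pi_k)_x$. So the solution of $G_x=\Gamma G$, $G(x_0)=I$, is unitary, and $s(x)=Gs(x_0)G^{-1}$. The vector $f=e^{-i\lambda j(x-x_0)}G^{-1}\Psi\zeta$ satisfies
$$ f_x=i\lambda(s(x_0)-j)f+\Theta f,\qquad \Theta=-G^{-1}\Gamma G,\qquad |\Theta|\le C|s_x|. $$
Write $f_k=\Pi_k(x_0)f$. In the space with norm $\sup_xe^{-\kappa|x-x_0|}|f(x)|$, this equation is equivalent to
$$ f_j(x)=f_j(x_0)+\int_{x_0}^x(\Theta f)_j\,dy,\qquad f_k(x)=\int_{\pm\infty}^xe^{i\lambda(k-j)(x-y)}(\Theta f)_k\,dy\quad(k\ne j). $$
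The endpoint is chosen so that the exponential has modulus at most $e^{-2\kappa|x-y|}$. For $k\neq j$ no homogeneous solution can be added, since it would grow at a rate of at least $2\kappa$ in one direction.

The integral operator has norm at most $C\sup d\le\frac12$. So each $f_j(x_0)$ gives exactly one solution, of norm at most $2|f_j(x_0)|$. Evaluating the second formula at $x_0$ gives (23), and the claim follows.

By (22) and (23), at each point the spaces $\Psi\mathcal E_j$ are graphs of small slope over the three orthogonal eigenspaces of $s$. So they form a direct sum decomposition of the whole space, with projections bounded by $C$.

Next take $0\ne\zeta\in\mathcal E_j$, and put
$$ e=\frac{\Psi\zeta}{|\Psi\zeta|},\qquad \Lambda=\log|\Psi\zeta|-\re(i\lambda jx+i\lambda^2j^2t). $$
By (7),
$$ \Lambda_x=\re(i\lambda)\,(e^\dagger se-j),\qquad \Lambda_t=\re(i\lambda^2)\,(e^\dagger s^2e-j^2)+\re(\lambda\,e^\dagger We). $$
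We have $\Pi_jW\Pi_j=0$, and $|(I-\Pi_j)e|\le Cd$ by (23). Therefore
$$ |\Lambda_x|\le C|\lambda|d^2,\qquad |\Lambda_t|\le C\big(|\lambda|^2d^2+|\lambda|\,|s_x|\,d\big). $$
By (22), the integrals of both right sides over any unit $x$-interval are at most $C$. Averaging over such an interval gives $|\Lambda(t,x)-\Lambda(0,x)|\le C$. That is,
$$ C^{-1}\le\frac{|\Psi(t,x)\zeta|}{|e^{i\lambda^2j^2t}|\,|\Psi(0,x)\zeta|}\le C\qquad(0\neq\zeta\in\mathcal E_j). \eqno(24) $$

\subsection{The comparison of two solutions}

Let $s$ and $\tilde s$ have the same initial value. Then $\Psi(0,\cdot)=\tilde\Psi(0,\cdot)$, so the two solutions have the same spaces $\mathcal E_j$. Fix $(t,x)$ and consider
$$ R(\lambda)=\tilde\Psi(t,x;\lambda)\,\Psi(t,x;\lambda)^{-1}. $$
For large $\lambda$ on the eight rays, write an arbitrary vector as $\varphi=\sum_j\Psi(t,x)\zeta_j$, with $\zeta_j\in\mathcal E_j$ and $|\Psi(t,x)\zeta_j|\le C|\varphi|$. Applying (24) to both solutions gives
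$$ |R\varphi|\le\sum_j|\tilde\Psi(t,x)\zeta_j|\le C\sum_j|\Psi(t,x)\zeta_j|\le C|\varphi|. $$
So $R$ is bounded on the rays. It is entire of order at most $2$, and the sectors between the rays have opening $\pi/4<\pi/2$. By the Phragm\'en--Lindel\"of principle $R$ is bounded, and by Liouville's theorem $R\equiv R(0)=I$. Hence $\tilde\Psi=\Psi$ and $\tilde s=s$. This proves Theorem 2.

In view of Section 2.1, the uniqueness statement of Theorem 1(a) is also proved.

\subsection{The Heisenberg ferromagnet equation}

If $s=P$ is an orthogonal projection, then (6) is $iP_t=[P,P_x]_x$. This is the Heisenberg, or Schr\"odinger map, equation with values in a complex Grassmannian. For $2\times2$ matrices of rank one it is $S_t+(S\wedge S_x)_x=0$. So its weak solutions with $S_x\in L^\infty_tL^2$ are unique, on the line and on the circle.

On the circle, smooth data give global smooth solutions that conserve energy (see [9]). Their weak limits give, for any $H^1$ data, a weak solution whose energy never exceeds its initial value. By uniqueness this inequality applies from any initial time and in both time directions, so the energy is conserved. This settles both points left open in [9] for $H^1$ solutions.

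\section{The global flows: gauge equivalence}

\subsection{The viscous equation}

Take data in $X$, and let $g_0=(z_0,n_0)$ and $(\psi_0,u_0)$ be as in (14) and (15). With mollified data, solve
$$ \psi_t=(i+\ep)\psi_{xx}-(u\psi)_x+2i|\psi|^2\psi,\qquad u_t=\ep u_{xx}-2(|\psi|^2)_x \eqno(25) $$
for $t\ge0$. This semilinear parabolic system has a smooth solution as long as the $H^1$ norm of $Z=(\psi,u+c)$ is bounded. With $E=\int_\Omega\big(4|\psi|^2+(u+c)^2\big)dx$, integration by parts gives
$$ \frac{dE}{dt}=-2\ep\int_\Omega(4|\psi_x|^2+u_x^2)\,dx. \eqno(26) $$
By the Gagliardo--Nirenberg inequalities, the $L^2$ norm of the nonlinear terms in (25) is at most $C(E)(1+\|Z_{xx}\|)^{3/4}$. Hence
$$ \frac{d}{dt}\|Z_x\|^2\le-2\ep\|Z_{xx}\|^2+C(1+\|Z_{xx}\|)^{7/4}\le C_\ep, $$
and the solution is global.

Form $A$ and $B$ from this solution as in (15) and (17), and put $B^\ep=B+\ep A_x$. Then
$$ A_t-B^\ep_x-[A,B^\ep]=-\ep[A,A_x]. $$
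Define $g\in U(2)$ by $g(0,0)=g_0(0)$, by $g_t=gB^\ep$ on $x=0$, and by $g_x=gA$. The matrix $\Delta=(g_t-gB^\ep)g^\dagger$ vanishes on $x=0$ and satisfies $\Delta_x=-\ep g[A,A_x]g^\dagger$. By (26), both $\Delta$ and $\ep A_x$ are $O(\ep^{1/2})$ in $L^2_{loc}(dt\,dx)$. So the first column $z^\ep$ of $g$ satisfies
$$ z^\ep_t=i\xi^\ep_x+O(\ep^{1/2})\quad\text{in }L^2_{loc}. $$

The family $z^\ep$ is bounded in $L^\infty_tH^1_{loc}$, and $z^\ep_t$ is bounded in $L^2_tH^{-1}_{loc}$ on bounded time intervals. So it is locally equicontinuous. A subsequence converges locally uniformly to some $z$, and weakly in $H^1_{loc}$ at every time. The quantities $\xi$ and $u$ are linear in $z_x$, with coefficients continuous in $z$, so they also converge weakly. Thus $z$ solves (9), $z(0)=z_0$, and $E(t)\le E(0)$ for every $t\geq0$.

In case (P) this bound holds on every interval of length $\ell$, so Theorem 2 applies. It shows that the relation $z(x+\ell)=hz(x)$, with a constant $h\in U(2)$, persists in time. Negative times are reached by the symmetry $z\mapsto\bar z(-t,-x)$, which preserves (9) and $E$.

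\subsection{The energy and the continuity of the flow}

Run the construction backwards from $z(t_1)$. By Theorem 2 the result is again $z$, so $E(0)\le E(t_1)$. Hence $E$ is conserved.

At each time we now have weak convergence of $(2\xi^\ep,u^\ep+c)$ in $L^2(\Omega)$, and by (26) no norm is lost in the limit. So the convergence is strong. In case (P) the same holds on every interval of length $\ell$. By dominated convergence we may pass to the limit in the second equation of (25), which gives (3b). Equation (3a) follows from Section 2.1. So a global weak solution exists.

Let a sequence of data converge in $X$, and let $t_k\to t$. Choose the initial lifts to converge locally uniformly. By the same compactness and by Theorem 2, the solutions $z_k$ converge to $z$ locally uniformly in $(t,x)$. Hence $(2\xi_k,u_k+c)(t_k)$ converges weakly to $(2\xi,u+c)(t)$. The norms converge because $E$ is conserved, so the convergence is strong. Since $P_x=\xi z^\dagger+z\xi^\dagger$, we get convergence in $X$. This completes the proof of Theorem 1(a).

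\subsection{The smooth solutions}

Take smooth data, and do not mollify them in (25). Put
$$ E_k=\sum_{j\le k}\big(4\|\partial^j\psi\|^2+\|\partial^j(u+c)\|^2\big). $$
In $dE_k/dt$ the viscous terms are nonpositive. The nonlinear terms with a derivative of order $j+1$ are
$$ -8\re\int\big(u\,\partial^j\bar\psi\,\partial^{j+1}\psi+\psi\,\partial(\partial^j\bar\psi\,\partial^ju)\big)dx=\int\big(4u_x|\partial^j\psi|^2+8\re(\psi_x\,\partial^j\bar\psi\,\partial^ju)\big)dx. $$
The usual product estimates then give $dE_k/dt\le C_k(1+E_2)E_k$ for $k\ge2$, uniformly in $\ep$. So the solution of (3) is smooth on a time interval that depends only on $E_2(0)$.

To continue it we use the conservation laws that come from (7). Put $\mu=i\lambda$. The vector $F=(rz+mn,1)^T$ satisfies $F_x=(U-\mu r)F$ exactly when
$$ r_x=\mu(1-r^2)-iur+\bar\psi m,\qquad m_x=-\mu rm-\psi r-ium. \eqno(27) $$
These equations have a unique formal solution $r=1+\sum_{j\ge1}r_j\mu^{-j}$, $m=\sum_{j\ge1}m_j\mu^{-j}$. Each $r_j$ is a differential polynomial of weight $j$, where $u,\psi,\bar\psi$ and $\partial$ have weight one. It is invariant under constant phase changes of $\psi$.

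Let $b=(VF)_3=i\lambda^2+\lambda\bar\psi m$ and $\delta=F_t-VF+bF$, so that $\delta_3=0$. By (20),
$$ \delta_x=(U-\mu r)\delta+(b_x-\mu r_t)F. $$
The third component gives $b_x-\mu r_t=-(U\delta)_3$. In the first two components, the highest power of $\mu$ then shows that $I+P$ annihilates the leading coefficient of $\delta$. Hence $\delta=0$, and
$$ r_t=-i(\bar\psi m)_x. $$

The linear parts of $r$ and $m$ are $\rho=-i(2\mu+\partial)^{-1}u$ and $-(\mu+\partial)^{-1}\psi$. Modulo $x$-derivatives, (27) shows that the quadratic part of $2\mu r$ is
$$ \mu\rho^2-\bar\psi(\mu+\partial)^{-1}\psi\equiv-\mu\,u(4\mu^2-\partial^2)^{-1}u-\bar\psi(\mu+\partial)^{-1}\psi. $$
Express $r_{2k+2}$ through $Z=(\psi,u+c)$. Discard its constant term and its linear terms, which are separately conserved densities. Taking the real part, we obtain a conserved quantity
$$ \|\partial^k\psi\|^2+4^{-k-1}\|\partial^ku\|^2+\text{remainder}\qquad(k\ge1). \eqno(28) $$
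The remainder is a sum of integrals of monomials in $Z$ of degree $\nu\ge2$ with $l\le2k-1$ derivatives, where $\nu+l\le2k+2$.

After integration by parts, no factor has more than $k$ derivatives. By the Gagliardo--Nirenberg inequalities each integral is at most $C(E)\|Z\|_{H^k}^{(l+\nu/2-1)/k}$, and this exponent is less than $2$. So (28) bounds $\|Z(t)\|_{H^k}$ in terms of $\|Z(0)\|_{H^k}$, independently of $t$.

The bound for $k=2$ lets us iterate the local result, so smooth data give global smooth solutions. For $H^k$ data we approximate by smooth data and use part (a) and weak lower semicontinuity. This proves Theorem 1(b).

\subsection{The conjugacy of the flows}

Given $(\psi_0,u_0)\in Y$, solve (15) with $g_0(0)=I$. Evolve $z_0$ by (9), and define $\psi$ by (16) with $\theta(0,0)=0$. For smooth data this is a global smooth solution of (5), by Sections 2.2 and 4.3. It is the only smooth solution with locally bounded energy, by Theorem 2.

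If the data converge in $Y$, then by Section 4.2 the functions $\xi$ and $u$ converge in $L^2$, uniformly on bounded time intervals, and $z$ converges locally uniformly. For a test function $\chi$ of integral one,
$$ \int\theta(t)\chi\,dx=\int\theta(0)\chi\,dx-2\int_0^t\!\!\int|\xi|^2\chi\,dx\,dt'. $$
Together with $\theta_x=u$, this shows that $\theta$ converges locally uniformly. So $\psi=n^\dagger\xi$ converges in $L^2$.

We have obtained a continuous map $\R\times Y\to Y$ that extends the smooth flow. Smooth data are dense, so the extension is unique and has the group property. By construction it is conjugate to the flow of (3) under the homeomorphism of Section 2.2. This proves Theorem 1(c).

The function $q=e^{i\theta/2}\psi$ depends continuously on the data for the same reason. So Theorem 1(c) also holds for the Newell equation (18) and for the YON system with $\alpha<0$.

\section{Conclusion}

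The formal gauge equivalence of [1] has been strengthened to a conjugacy of global continuous flows on the whole energy space. The M-XXXIV equation is globally well posed there, and its weak solutions are unique. The Newell and YON equations with positive energy are globally well posed in $L^2\times L^2$, in the sense of continuous extension of the smooth flow. Their smooth solutions give global solutions of the complex YOE through (19). The uniqueness theorem also covers the Heisenberg equation for every complex Grassmannian.

The proofs use the compactness of the sphere and the positivity of (4). We make no claim about the noncompact spin model, the YON system with $\alpha\geq0$, or the $\sigma$-models and $(2+1)$-dimensional equations of [1].

\section{Appendix: On the momentum of weak solutions}

Here we prove (12). The exchange term in (3a) is handled by a commutator estimate, in the manner of Constantin, E and Titi [18]. The term $uS_x$ needs in addition a normal form correction, which uses (3b).

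\subsection{The mollified fields}

The operator $K=(1-\ep^2\partial^2)^{-1}$ has the kernel $k(x)=e^{-|x|/\ep}/2\ep$. Put
$$ M=KS,\qquad H=K^2S,\qquad J=S\wedge S_x,\qquad \hat k(x)=\ep^{-1}e^{-|x|/2\ep}, $$
$$ \omega=\hat k*|S_x|,\qquad \eta(t)=\sup_x\int_x^{x+\ep}(|S_x|^2+u^2)\,dy. $$
In both cases (L) and (P), $\eta$ is bounded for $\ep\le1$ and tends to $0$ for almost every $t$. The function $\omega$ is bounded in $L^\infty_tL^2_{loc}$, uniformly in $\ep$. So terms of size $\eta\omega^2$ or $\eta|u|\omega$ tend to zero in $L^1_{loc}$.

The kernels of $K$, $K^2$, $\ep\partial K$ and $\ep\partial K^2$, multiplied by any fixed power of $1+|x|/\ep$, are bounded by $C\hat k$. Write $\delta=S(y)-M(x)$. The Cauchy--Schwarz inequality gives
$$ |S(y)-S(x)|+|\delta|\le C(\ep\eta)^{1/2}\Big(1+\frac{|x-y|}\ep\Big),\qquad 1-|M|^2=\int k(x-y)|\delta|^2dy\le C\ep\eta, \eqno(29a) $$
$$ |M_x|+|H_x|+\ep|M_{xx}|+\ep|H_{xx}|\le C\omega,\qquad \ep\omega^2+\ep\,\hat k*|uS_x|\le C\eta. \eqno(29b) $$
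In particular $|M|\to1$ uniformly. By (3a), $M_t=-(KJ)_x-K(uS_x)$. Hence $\det(N,N_t,N_x)=T_1+T_2$, where
$$ T_1=-|M|^{-3}\big(M\wedge(KJ)_x\big)\cdot M_x,\qquad T_2=-|M|^{-3}K(uS_x)\cdot(M_x\wedge M). $$

\subsection{The exchange term}

We have $(KJ)_x=M\wedge M_{xx}+\rho$, with $\rho=\int k'(x-y)\,\delta\wedge S_x(y)\,dy$. Since $|S|=1$,
$$ M(x)\cdot S_x(y)=-\delta\cdot S_x(y),\qquad 2M\cdot\delta=1-|M|^2-|\delta|^2. $$
Expanding the double vector product and using (29), we get $|M\wedge\rho|\le C\eta\omega$. The first of these identities also gives
$$ |M\cdot M_x|+\ep|M\cdot M_{xx}|\le C(\ep\eta)^{1/2}\omega. $$
Therefore
$$ T_1=\Big(\frac{|M_x|^2}{2|M|}\Big)_x+\frac{M\cdot M_x}{|M|^3}\Big(\tfrac12|M_x|^2-M\cdot M_{xx}\Big)+O(\eta\omega^2)=\Big(\frac{|M_x|^2}{2|M|}\Big)_x+O(\eta\omega^2). $$
Since $M_x\to S_x$ in $L^2_{loc}$, we conclude that $T_1\to\frac12(|S_x|^2)_x$.

\subsection{The phonon term}

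Let $\chi(t,x)$ be a test function. By (29),
$$ K(\chi|M|^{-3}M_x\wedge M)=\chi H_x\wedge S+O\big(\eta+(\ep\eta)^{1/2}\big). $$
At distance $\tau\ge1$ from the support of $\chi$, the error is $O(\ep^{-1}e^{-\tau/\ep})$. The operator $K$ is symmetric, and $uS_x$ is bounded in $L^1$ on unit intervals. Hence
$$ \iint\chi T_2=-\iint\chi\,u\,J\cdot H_x+o(1). \eqno(30) $$

Introduce $\nu=\ep^2M_x\cdot H_x$. By (29b), $|\nu|\le C\ep\eta$ and $|\nu_x|\le C\eta$. From $\ep^2\partial^2K=K-1$ and (29) we obtain
$$ \ep^2M_{xt}=J-KJ+O(\eta),\qquad \ep^2H_{xt}=KJ-K^2J+O(\eta), $$
$$ KJ=S\wedge M_x+O(\eta),\qquad K^2J=S\wedge H_x+O(\eta). $$
It follows that
$$ \nu_t=(J-S\wedge M_x)\cdot H_x+M_x\cdot(S\wedge M_x-S\wedge H_x)+O(\eta\omega)=J\cdot H_x+O(\eta\omega). \eqno(31) $$

The function $\chi\nu$ has compact support, its $t$-derivative is in $L^2$, and its $x$-derivative is bounded. After mollification it can therefore be used to test (3b). This gives
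$$ \iint\chi\,u\,\nu_t=-\iint\chi_t\,u\,\nu-\tfrac12\iint|S_x|^2(\chi\nu)_x\longrightarrow0. $$
With (30) and (31), this shows that $T_2\to0$ in distributions. The proof of (12) is complete.

\end{document}
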